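\documentclass[a4paper,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\cF{{\mathcal F}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cP{{\mathcal P}}
\newcommand\cS{{\mathcal S}}
\newcommand\cT{{\mathcal T}}
\newcommand\eps{{\varepsilon}}
\newcommand\E{{\mathbb E}}
\newcommand\PP{{\mathbb P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{con}[theorem]{Construction}
\newtheorem{fact}[theorem]{Fact}

\newcommand\tref[1]{Theorem~\ref{thm:#1}}
\newcommand\lref[1]{Lemma~\ref{lem:#1}}
\newcommand\sref[1]{Section~\ref{sec:#1}}
\newcommand\fref[1]{Fact~\ref{fact:#1}}

\begin{document}
\begin{frontmatter}
\title{Asymptotically extremal two-part set systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

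\begin{abstract}
By a theorem of Katona and Kleitman, a set system on an $n$-element set $X_1\cup X_2$ has at most $\binom{n}{\lfloor n/2\rfloor}$ members if it is Sperner whenever the trace on one part is fixed. P.L. Erd\H os, Gerbner, Lemons, Mubayi, Palmer and Patk\'os studied what happens if the intersecting property is required as well, or instead. We prove that requiring it as well costs asymptotically nothing, whatever the sizes of the parts. For equal parts the known construction reached slightly more than $2/3$ of the bound. The proof rests on a partition of the power set into intersecting Sperner systems in which, for every $k$, the $k$ largest classes are together asymptotically as large as the $k$ largest levels. For the intersecting property alone, we show that the upper bound $\frac38 2^n$ is not asymptotically sharp when both parts are large. We also prove a two-part Erd\H os--Ko--Rado theorem, which determines asymptotically the independence number of the Cartesian square of the Kneser graph $K(m,k)$ for all $k=o(m)$.
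\end{abstract}
\end{frontmatter}

\section{Introduction}

A set system is \textit{Sperner} if none of its members contains another, and it is \textit{intersecting} if any two distinct members have a common element. The theorems of Sperner \cite{S} and of Erd\H os, Ko and Rado \cite{EKR} are the basic results on these properties. In a two-part problem, the property is imposed only on pairs of sets that agree on one part of the underlying set.

Let $X$ be partitioned into non-empty sets $X_1,X_2$, and write $n=|X|$ and $n_i=|X_i|$. The \textit{trace systems} of $\cF\subseteq 2^X$ are
\[
\cF_A=\{B\subseteq X_2: A\cup B\in\cF\},\qquad \cF_B=\{A\subseteq X_1: A\cup B\in\cF\},
\]
where $A\subseteq X_1$ and $B\subseteq X_2$, respectively. Katona \cite{Ka} and Kleitman \cite{K2} proved that $|\cF|\le\binom{n}{\lfloor n/2\rfloor}$ if all trace systems are Sperner. The following variants were introduced by P.L. Erd\H os, Gerbner, Lemons, Mubayi, Palmer and Patk\'os \cite{TP}.

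\begin{defn}
(i) $\cF$ is a \textit{2I-system} if all its trace systems are intersecting,

(ii) $\cF$ is a \textit{2I2S-system} if all its trace systems are intersecting and Sperner.
\end{defn}

As in the constructions of \cite{TP}, the system $\{\emptyset\}$ counts as intersecting. For both classes, \cite{TP} left a constant factor between the lower and the upper bound when $n_1=n_2$. We decide in both cases whether the upper bound is asymptotically sharp.

For 2I-systems the bounds of \cite{TP} are $\frac13(2^n+2)$ and $\frac38 2^n$. The problem has since reappeared in connection with Levine's hat puzzle. There two players receive random subsets of $X_1$ and $X_2$, and each, seeing only the other's set, has to name an element of her own. The winning positions of a strategy form a 2I-system in which every trace system lies in a star. Thus a strategy described by Buhler et al.\ \cite{B} raises the lower bound to $(\frac7{20}-o(1))2^n$. For systems of this special kind, $3/8$ has been lowered to $81/224$ in \cite{B}, and Heilman and Tamuz \cite{HT} obtained a smaller improvement by Fourier analysis. Both arguments depend on the traces lying in stars. General 2I-systems are the two-player case of the intersecting game of Alon, Friedgut, Kalai and Kindler \cite{AFKK}, and to our knowledge $3/8$ has remained the best upper bound for them. In \sref{2I} we prove that it is not the truth.

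\begin{theorem}\label{thm:2I}
There are absolute constants $\eps>0$ and $n_0$ such that if $n_1,n_2\ge n_0$, then every 2I-system $\cF\subseteq 2^X$ satisfies
\[
|\cF|\le\Big(\frac38-\eps\Big)2^n.
\]
\end{theorem}

Some condition on the parts is necessary, since $\frac38 2^n$ is attained when a part is a singleton \cite{TP}. We do not compute $\eps$, and we do not decide whether $7/20$ is the right constant. For uniform systems, however, we find the exact asymptotics.

\begin{theorem}\label{thm:EKR}
Let $n_1=n_2=m$ and $1\le k=o(m)$. The maximum size of a 2I-system all of whose members meet both parts in exactly $k$ elements is
\[
(1+o(1))\frac{m}{2k-1}\binom{m-1}{k-1}^2.
\]
\end{theorem}

This maximum is the independence number of the Cartesian square of the Kneser graph $K(m,k)$. For $k=2$ the theorem gives $(\frac13+o(1))m^3$, while the upper bound of Bre\v sar and Valencia-Pabon \cite{BV} is $(\frac38+o(1))m^3$. For $2\le k=o(m)$ it improves the recent bound of Brewster, Moore, M\"uhlenthaler and Suzan \cite{BMMS} by the factor $k/(2k-1)+o(1)$.

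\sref{2I2S} contains our main result, the asymptotic solution of the 2I2S problem. It was shown in \cite{TP} that the Katona--Kleitman bound is asymptotically attained by 2I2S-systems if $n_1=o(n_2^{1/2})$. For $n_1=n_2$ the construction there has size $c\binom n{\lfloor n/2\rfloor}$ for some $c>2/3$.

\begin{theorem}\label{thm:2I2S}
For every partition $X=X_1\cup X_2$ the maximum size of a 2I2S-system is
\[
\Big(1-O\Big(\frac{\log n}{\sqrt n}\Big)\Big)\binom n{\lfloor n/2\rfloor},
\]
where the implied constant is absolute.
\end{theorem}

The authors of \cite{TP} also asked how large the union of $k$ intersecting Sperner systems on $[m]$ can be, and answered this for $k=2$ and odd $m$. Let $\Sigma(m,k)$ be the sum of the $k$ largest binomial coefficients of order $m$, with $\Sigma(m,k)=2^m$ for $k>m$. By a theorem of Erd\H os \cite{Erd}, the union of $k$ Sperner systems has at most $\Sigma(m,k)$ members. We show that this is the asymptotic answer, uniformly in $k$, and that one partition works for all $k$ at once.

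\begin{theorem}\label{thm:union}
There is an absolute constant $C$ such that for every $m\ge1$ the power set $2^{[m]}$ has a partition into intersecting Sperner systems $\cP_1,\cP_2,\dots$ (all but finitely many of them empty) with
\[
|\cP_1|+\dots+|\cP_k|\ge\Big(1-C\sqrt{\frac{\log(2m)}m}\Big)\Sigma(m,k)\qquad\text{for all }k\ge1.
\]
\end{theorem}

\section{2I-systems}\label{sec:2I}

All our lower bounds use the \textit{product construction} of \cite{TP}. If $\cA_1,\cA_2,\ldots\subseteq2^{X_1}$ are pairwise disjoint, and so are $\cB_1,\cB_2,\ldots\subseteq2^{X_2}$, then the system
\[
\bigcup_i\{A\cup B:A\in\cA_i,\ B\in\cB_i\}
\]
has $\sum_i|\cA_i||\cB_i|$ members, and each of its non-empty trace systems is some $\cA_i$ or some $\cB_i$.

\subsection{Non-uniform two-part intersecting systems}

Here we prove \tref{2I}. We identify subsets of $X_1$ and $X_2$ with vectors $x\in\{-1,1\}^{n_1}$ and $y\in\{-1,1\}^{n_2}$, so that $-x$ is the complement of $x$. The uniform probability measure is denoted by $\mu$. We write $\E_x$ for the average over $x$, and $\E_{x\in U}$ for the average over a set $U$. We will repeatedly use the following correlation inequality.

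\begin{theorem}[Harris \cite{H}, Kleitman \cite{K}]\label{thm:HK}
If $\phi,\psi$ are increasing real functions on $\{-1,1\}^m$, then $\E\phi\psi\ge\E\phi\,\E\psi$. In particular, $\mu(S\cap T)\ge\mu(S)\mu(T)$ for any upsets $S,T$.
\end{theorem}

The other tool is the usual up-compression. For $S\subseteq\{-1,1\}^m$ let $\Gamma_iS$ be obtained as follows: on every edge of direction $i$ that contains exactly one point of $S$, we put this point at the end with $x_i=1$. Let $\Gamma=\Gamma_m\cdots\Gamma_1$.

\begin{fact}\label{fact:comp}
The operator $\Gamma$ preserves sizes and inclusions, and it fixes every upset. Moreover, $\Gamma(-S)=\Gamma S$ and $\Gamma(S^c)=-(\Gamma S)^c$.
\end{fact}

\begin{proof}
The first sentence holds for each $\Gamma_i$. Let $R_i$ change the sign of the $i$th coordinate. Then $\Gamma_iR_i=\Gamma_i$, $\Gamma_iR_j=R_j\Gamma_i$ for $j\ne i$, and $\Gamma_i(S^c)=R_i(\Gamma_iS)^c$. Both identities follow by composing these.
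\end{proof}

Call a function $\{-1,1\}^m\to\{-1,1\}$ \textit{self-dual} if it is odd and increasing. \tref{2I} will follow from the next statement.

\begin{theorem}\label{thm:fg}
There is an absolute constant $\delta>0$ with the following property. If $f(\cdot,y)$ is self-dual for every $y$ and $g(x,\cdot)$ is self-dual for every $x$, then $\E fg\le\frac12-\delta$.
\end{theorem}

\begin{proof}
Put $f^*(x,y)=f(x,-y)$, $g^*(x,y)=g(-x,y)$ and
\[
u=\frac{f+f^*}2,\qquad h=\frac{f-f^*}2,\qquad v=\frac{g+g^*}2,\qquad h'=\frac{g-g^*}2.
\]
These functions take values in $\{-1,0,1\}$, and $|u|+|h|=|v|+|h'|=1$. The function $u$ is odd in $x$ and even in $y$, the function $v$ is even in $x$ and odd in $y$, and $h,h'$ are odd in both variables. Hence $\E fg=\E hh'$, and so
\begin{equation}\label{eq:three}
1-2\E fg=\E(h-h')^2+\Big(\frac12-\E h^2\Big)+\Big(\frac12-\E h'^2\Big).
\end{equation}
By \tref{HK} we have $\E_xh^2=(1-\E_xff^*)/2\le1/2$ for every $y$, and similarly $\E_yh'^2\le1/2$ for every $x$. So all three terms in (\ref{eq:three}) are non-negative.

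Suppose the theorem is false. Then there is a sequence of pairs $f,g$, on cubes of arbitrary dimensions, with $\E fg\to1/2$. We write $\phi\approx\psi$ if $\E|\phi-\psi|\to0$ along this sequence. All our functions are uniformly bounded, so such relations may be multiplied, and they may be averaged in one variable over a set of measure at least $1/2$. From (\ref{eq:three}) and the pointwise bounds after it we get
\begin{equation}\label{eq:tight}
h\approx h',\qquad |u|\approx|v|,\qquad \E_x|u|\approx\frac12,\qquad \E_y|u|\approx\E_y|v|\approx\frac12 .
\end{equation}

\medskip\noindent
\textit{Step 1. There are self-dual functions $a(x)$ and $b(y)$ with $u\approx a|u|$ and $v\approx b|v|$.}

For every $y$ let
\[
H^y=\{x:h(x,y)=h'(x,y)=1\},\qquad G^y=\{x:g(x,y)=1\},
\]
and put $A^y=\Gamma H^y$, $W^y=\Gamma G^y$. We have $H^{-y}=-H^y$ and $G^{-y}=(G^y)^c$, so \fref{comp} gives
\[
A^{-y}=A^y,\qquad W^{-y}=-(W^y)^c .
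\]
The set $H^y$ lies in the upset $\{x:f(x,y)=1\}$, and therefore so does $A^y$. Using this for $-y$ too, we see that $u(\cdot,y)=1$ on $A^y$, and hence $u(\cdot,y)=-1$ on $-A^y$. Also $H^y\subseteq G^y$, so $A^y\subseteq W^y$. Using this for $-y$, we see that $-A^y$ is disjoint from $W^y$.

Let $w(x,y)=1$ if $x\in W^y$ and $w(x,y)=-1$ otherwise. As $\Gamma$ preserves inclusions, $w$ is increasing in $y$. We have just shown that $w=u$ on the set
\[
Z=\{(x,y):x\in A^y\cup(-A^y)\}.
\]
This set is invariant under $y\mapsto-y$ and $u$ is even in $y$, so $w(x,y)=w(x,-y)$ on $Z$. By (\ref{eq:tight}) we have $\mu(Z)=2\E_y\mu(H^y)\to1/2$. Since $|u|=1$ on $Z$, it follows that $1_Z\approx|u|\approx|v|$ and $u\approx w|u|$.

Now fix $x$ and let $\omega(x)=\PP_y(w(x,y)=1)$. The three sets
\[
\{y:v(x,y)=1\},\qquad\{y:w(x,y)=1\},\qquad\{y:w(x,-y)=-1\}
\]
are upsets. Their measures are $\frac12\E_y|v|\ge\frac14$, $\omega(x)$ and $1-\omega(x)$. If $y$ lies in all three, then $|v(x,y)|=1$ and $(x,y)\notin Z$. So \tref{HK} gives
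\[
\frac14\,\E\,\omega(1-\omega)\le\mu(\{|v|=1\}\setminus Z)\to0 .
\]
Therefore $w\approx a_0$ for some function $a_0(x)$ with values $\pm1$, and $u\approx a_0|u|$.

The function $\bar u=\E_yu$ is odd and increasing, and $\bar u\approx a_0/2$ by (\ref{eq:tight}). Let $a(x)$ be the sign of $\bar u(x)$ if $\bar u(x)\ne0$, and let $a(x)=x_1$ otherwise. Then $a$ is self-dual and $a\approx a_0$. The function $b$ is obtained symmetrically.

\medskip
Put $U=\{x:a(x)=1\}$ and $V=\{y:b(y)=1\}$. These are upsets that contain exactly one point of every antipodal pair.

\medskip\noindent
\textit{Step 2. We may assume that $f\approx g\approx1$ on $U\times V$ and that the average of $g^*$ over $U\times V$ tends to $0$.}

Let $\alpha(y),\alpha^*(y),\beta(y),\beta^*(y)$ be the proportions of those $x\in U$ for which $f,f^*,g,g^*$, respectively, take the value $1$ at $(x,y)$. By Step 1 and (\ref{eq:tight}),
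\begin{equation}\label{eq:sum}
\alpha+\alpha^*=1+\E_{x\in U}u\approx1+\E_{x\in U}|u|=1+\E_x|u|\approx\frac32 .
\end{equation}
Fix a positive integer $r$, choose $y^1,\dots,y^r$ independently and uniformly, and consider the upsets
\begin{align*}
U_1&=\{x\in U:f(x,y^i)=1\text{ for all }i\},\\
U_2&=\{x\in U:f^*(x,y^i)=1\text{ for all }i\}.
\end{align*}
By Jensen's inequality,
\[
\E\,\mu(U_1)\mu(U_2)=\frac14\,\E_{x,x'\in U}\Big[\PP_y\big(f(x,y)=f^*(x',y)=1\big)^r\Big]\ge\frac14(\E\alpha\alpha^*)^r.
\]
On the other hand, $\PP_y(u=1)\approx1/2$ on $U$, so
\[
\E\,\mu(U_1\cap U_2)=\frac12\,\E_{x\in U}\big[\PP_y(u=1)^r\big]\to2^{-r-1}.
\]
\tref{HK} now gives $\limsup\E\alpha\alpha^*\le2^{1/r}/2$. As $r$ is arbitrary, this upper limit is at most $1/2$. Together with (\ref{eq:sum}), this shows that the mean of the non-negative function $(1-\alpha)(1-\alpha^*)$ tends to $0$. Hence for all $y$ outside a set of measure $o(1)$, the pair $(\alpha,\alpha^*)$ is within $o(1)$ of $(1,\frac12)$ or of $(\frac12,1)$.

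Next we show that the same alternative holds on almost all of $V$. We have
\begin{align*}
\beta-\beta^*&=\E_{x\in U}h'\approx\E_{x\in U}h=\alpha-\alpha^*,\\
\beta+\beta^*&=1+\E_{x\in U}v=1+\E_xv\approx1+b/2 .
\end{align*}
So $\beta\approx\alpha$ and $\beta^*\approx\alpha^*$ on $V$. Consequently the sets $\{y\in V:\beta>0.9\}$ and $\{y\in V:\beta^*>0.9\}$ cover $V$ up to measure $o(1)$, and their intersection has measure $o(1)$. They are upsets, because $\beta$ and $\beta^*$ are increasing. By \tref{HK} the smaller one has measure $o(1)$.

Replacing $f,g$ by $f^*,g^*$ exchanges these two sets and leaves $u$, $v$ and $\E fg$ unchanged. We may thus assume that $\alpha\approx\beta\approx1$ and $\beta^*\approx1/2$ on $V$. This is the assertion of Step 2.

\medskip\noindent
\textit{Step 3. The contradiction.}

There is a permutation $\iota$ of $V$ with $\iota y\ge-y$ for all $y\in V$. This is a special case of a theorem of Erd\H os, Herzog and Sch\"onheim \cite{EHS}, and it also follows from Hall's theorem: if $S\subseteq-V=V^c$ and $T$ is the upset generated by $S$, then $|T\cap V|\ge|T\setminus V|\ge|S|$ by \tref{HK}.

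As $g^*(x,\cdot)$ is self-dual, $g^*(x,\iota y)+g^*(x,y)\ge0$. By Step 2 the average of this sum over $U\times V$ tends to $0$, so $g^*(x,\iota y)\approx-g^*(x,y)$ on $U\times V$. Step 2 and $h\approx h'$ also give $f^*\approx g^*$ on $U\times V$. Hence
\[
f^*(x,y)f^*(x,\iota y)\approx-1\qquad\text{on }U\times V.
\]
For fixed $y$ the left side is even in $x$, so its average over $U$ equals its average over the whole cube. The latter is non-negative by \tref{HK}, a contradiction.
\end{proof}

\begin{proof}[Proof of \tref{2I}]
Delete from $\cF$ the members that miss $X_1$ or $X_2$. Every trace system of what remains extends to a maximal intersecting system of non-empty sets, and such a system is the set where some self-dual function equals $1$. So there are $f,g$ as in \tref{fg} with $f=g=1$ on all remaining members. Since $\E f=\E g=0$,
\[
\frac{|\cF|}{2^n}\le\frac{1+\E fg}4+2^{-n_1}+2^{-n_2}\le\frac38-\frac\delta4+2^{1-n_0}.
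\]
We take $\eps=\delta/8$ and $n_0$ large.
\end{proof}

\subsection{Uniform two-part intersecting systems}

We turn to \tref{EKR}. The next theorem allows us to replace the trace systems by stars. A bound of the same order was proved earlier by Dinur and Friedgut \cite{DF}.

\begin{theorem}[Kupavskii \cite{Ku}]\label{thm:div}
There is an absolute constant $C_0$ such that if $m>C_0k$ and $\cA\subseteq\binom{[m]}k$ is intersecting, then some element of $[m]$ lies in all but at most $\binom{m-3}{k-2}$ members of $\cA$.
\end{theorem}

What remains is a hat problem. As in \cite{HT}, we write the winning probability as the inner product of two matrices and apply the Cauchy--Schwarz inequality. The point is to bound the norms of these matrices without losing a constant factor.

\begin{lemma}\label{lem:hat}
Let $A$ be either a uniformly random $k$-subset of $[m]$, with $p=k/m$, or a random subset of $[m]$ containing every element independently with probability $p$. Let $B$ be an independent copy of $A$, and put $\pi_j=\PP(\min A=j)$. Then any functions $\kappa,\lambda:2^{[m]}\to[m]$ satisfy
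\[
\PP\big(\kappa(B)\in A,\ \lambda(A)\in B\big)\le\sum_j\pi_j^2+O(p^{11/10}),
\]
where the implied constant is absolute.
\end{lemma}

\begin{proof}
For non-negative numbers $c_j$ the variable $Z=\sum_jc_j(1_{j\in A}-p)$ satisfies
\begin{equation}\label{eq:mom}
\E Z^2\le p\sum_jc_j^2,\qquad \E Z^4\le2p\sum_jc_j^4+3p^2\Big(\sum_jc_j^2\Big)^2 .
\end{equation}
In the independent case this follows by expansion. In the uniform case, these moments can only grow if the $k$ elements are sampled with replacement \cite[Theorem 4]{Ho}, and then we can expand again.

Let $K=p^{-1/10}$, $\eta=p^{1/5}$, and
\begin{align*}
P_{jl}&=\PP(j\in A,\ \lambda(A)=l),&\mu_l&=\PP(\lambda(A)=l),\\
Q_{jl}&=\PP(l\in B,\ \kappa(B)=j),&\nu_j&=\PP(\kappa(B)=j).
\end{align*}
We have to bound $\sum_{j,l}P_{jl}Q_{jl}$. Note that $\sum_lP_{jl}=p$ for every $j$ and $\sum_jQ_{jl}=p$ for every $l$. So the terms with one given $l$, or one given $j$, add up to at most $p^2$. Therefore the terms with $\mu_l>Kp$ or $\nu_j>Kp$ add up to at most $2p/K$.

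Let $P'_{jl}=\max\{P_{jl}-p\mu_l,0\}$ if $\mu_l\le Kp$, and $P'_{jl}=0$ otherwise. Define $Q'_{jl}$ in the same way from $Q_{jl}$ and $\nu_j$. Each remaining term is at most $P'_{jl}Q'_{jl}+p\mu_lQ_{jl}+p\nu_jP_{jl}$. Hence
\[
\sum_{j,l}P_{jl}Q_{jl}\le\Big(\sum_{j,l}(P'_{jl})^2\Big)^{1/2}\Big(\sum_{j,l}(Q'_{jl})^2\Big)^{1/2}+\frac{2p}K+2p^2,
\]
and by symmetry it is enough to prove
\begin{equation}\label{eq:norm}
\sum_{j,l}(P'_{jl})^2\le\sum_j\pi_j^2+O(p^{11/10}).
\end{equation}

Fix $l$ with $\mu_l\le Kp$. Let each $c_j$ be either $P'_{jl}$ or $0$, and put $s=\sum_jc_j^2$. Then $s=\E[Z\,1_{\lambda(A)=l}]$. By Cauchy--Schwarz and (\ref{eq:mom}) we have $s^2\le\mu_lps$, that is,
\begin{equation}\label{eq:s}
s\le p\mu_l .
\end{equation}
First keep only the entries $P'_{jl}\le\eta p$. H\"older's inequality, (\ref{eq:mom}) and (\ref{eq:s}) give
\[
s^4\le\mu_l^3\,(2\eta^2p^3s+3p^2s^2)\le p^4\mu_l^4\,(2\eta^2+3Kp).
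\]
Summing over $l$, these entries contribute at most $p(2\eta^2+3Kp)^{1/4}=O(p^{11/10})$ to the left side of (\ref{eq:norm}).

For the other entries let $T_l=\{j:P'_{jl}>\eta p\}$. This set is empty if $\mu_l>Kp$, and $|T_l|\le\mu_l/(\eta^2p)$ by (\ref{eq:s}). Put $t_j=\sum_{l:\,j\in T_l}P'_{jl}\le p$. The entries in question contribute at most $\sum_jt_j^2$. Every integer $N\ge0$ satisfies $N\le1_{N\ge1}+\binom N2$, and two given elements both lie in $A$ with probability at most $p^2$. So for every $S\subseteq[m]$,
\begin{align*}
\sum_{j\in S}t_j\le\E\,|A\cap S\cap T_{\lambda(A)}|&\le\PP(A\cap S\ne\emptyset)+p^2\sum_l|T_l|^2\\
&\le\pi_1+\dots+\pi_{|S|}+\theta,
\end{align*}
where $\theta=Kp/\eta^4=p^{1/10}$. Renumber the $t_j$ in non-increasing order. The $\pi_j$ are non-increasing too, and $\pi_1=p$. Two partial summations give
\[
\sum_jt_j^2\le\sum_jt_j\pi_j+\theta t_1\le\sum_j\pi_j^2+\theta(t_1+\pi_1)\le\sum_j\pi_j^2+2p^{11/10}.
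\]
This proves (\ref{eq:norm}).
\end{proof}

\begin{proof}[Proof of \tref{EKR}]
Identify both parts with $[m]$ and put $p=k/m$. In the product construction let $\cA_j=\cB_j$ consist of the $k$-sets with least element $j$. This gives a 2I-system of size $\binom mk^2\sum_j\pi_j^2$.

Conversely, let $\cF$ be any system as in the theorem. For $k$-sets $A,B$ let $\kappa(B)$ and $\lambda(A)$ be the elements given by \tref{div} for $\cF_B$ and $\cF_A$. As $\binom{m-3}{k-2}\le p^2\binom mk$, all but at most $2p^2\binom mk^2$ members $A\cup B$ of $\cF$ satisfy $\kappa(B)\in A$ and $\lambda(A)\in B$. By \lref{hat},
\[
|\cF|\le\binom mk^2\Big(\sum_j\pi_j^2+O(p^{11/10})\Big).
\]

Finally, $\pi_j=p\prod_{i=1}^{k-1}\big(1-\frac{j-1}{m-i}\big)$ for $j\le m-k+1$, and $\pi_j=0$ for larger $j$. We replace all the denominators by $m-k+1$, or all by $m$, and compare the sum of squares with an integral. This gives
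\[
p^2\,\frac{m-k+1}{2k-1}\le\sum_j\pi_j^2\le p^2\Big(1+\frac m{2k-1}\Big).
\]
So $\sum_j\pi_j^2=(1+O(p))\,p^2m/(2k-1)$. Since $p^2m/(2k-1)\ge p/2$ and $p\binom mk=\binom{m-1}{k-1}$, the theorem follows.
\end{proof}

The \textit{ultimate independence ratio} of a graph is the limit of the non-increasing sequence of independence ratios of its Cartesian powers. For $K(m,k)$ with $2\le k=o(m)$, the upper bound in \cite{BMMS} is $(1-o(1))k/m$. Following \cite{B}, we write $V_2(p)$ for the supremum of the winning probability in the two-player hat puzzle when each element is present with probability $p$.

\begin{corollary}
(i) If $k=o(m)$, then the ultimate independence ratio of $K(m,k)$ is at most $(1+o(1))\frac k{2k-1}\cdot\frac km$.

(ii) $V_2(p)=p/2+O(p^{11/10})$.
\end{corollary}

\begin{proof}
Part (i) is immediate from \tref{EKR}. In the independent case of \lref{hat}, the sum $\sum_j\pi_j^2$ increases to $p/(2-p)$ as $m\to\infty$. The strategy $\kappa=\lambda=\min$ wins with probability at least this sum (see \cite{B}), so (ii) follows.
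\end{proof}

\section{2I2S-systems}\label{sec:2I2S}

To apply the product construction we need a good partition of the power set. The partitions of \cite{TP} cut each level below the middle into intersecting systems, and each of these holds less than half of its level. Our classes contain sets from both sides of the middle.

\begin{con}\label{con:S}
Let $\ell=\lceil m/2\rceil$ and $1\le i\le m$. Give weight $2$ to each of the elements $1,\dots,i-1$, weight $i+1$ to the element $i$, and weight $1$ to each of $i+1,\dots,m$. Let $\cS_i$ consist of the subsets of $[m]$ of weight exactly $\ell+i$.
\end{con}

The system $\cS_i$ is Sperner because the weights are positive. It is intersecting because the total weight $m+2i-1$ is less than $2(\ell+i)$. Although the weights depend on $i$, these systems fit together exactly.

\begin{lemma}\label{lem:fit}
The systems $\cS_1,\dots,\cS_m$ are pairwise disjoint, and for $0\le k\le m$ the union of the first $k$ of them is
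\[
\cT_k=\{A\subseteq[m]:\ell<|A|+|A\cap[k]|\le\ell+k\}.
\]
\end{lemma}

\begin{proof}
As $\cT_0$ is empty, it is enough to show that $\cT_k$ is the disjoint union of $\cT_{k-1}$ and $\cS_k$. Let $W=|A|+|A\cap[k-1]|$. Then $A\in\cT_{k-1}$ if and only if $\ell<W<\ell+k$.

If $k\in A$, then $A\in\cS_k$ means $W=\ell$, and $A\in\cT_k$ means $\ell\le W<\ell+k$. If $k\notin A$, then $A\in\cS_k$ means $W=\ell+k$, and $A\in\cT_k$ means $\ell<W\le\ell+k$. The claim holds in both cases.
\end{proof}

To estimate $|\cT_k|$ we use the smoothness of the binomial distribution.

\begin{fact}\label{fact:diff}
The first and second differences of the function $s\mapsto2^{-N}\binom Ns$ on $\mathbb Z$ are $O(N^{-1})$ and $O(N^{-3/2})$, respectively, uniformly in $s$.
\end{fact}

Indeed, by Fourier inversion the $r$th difference has absolute value at most $\int_{-\pi}^{\pi}|t|^r\cos^N(t/2)\,dt$, and $\cos(t/2)\le e^{-t^2/8}$ on this interval.

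\begin{lemma}\label{lem:size}
If $1\le k\le m/2$, then $|\cT_k|\ge(1-O(k/m))\,\Sigma(m,k)$, where the implied constant is absolute.
\end{lemma}

\begin{proof}
Let $A\subseteq[m]$ be uniformly random. The variables $Y=|A\setminus[k]|$ and $Z=|A\cap[k]|$ are independent and binomial. For an integer $d$ put
\[
G(d)=\PP(\ell-k-d<Y\le\ell-d).
\]
Then $2^{-m}|\cT_k|=\E\,G(2Z-k)$. For $d=1$, the midpoint of the $k$ integers allowed for $Y$ is within $1/2$ of $\E Y$. So $G$ attains its maximum at $1$. Conditioning on $Z$, we see that $Y+Z$ falls into any given $k$ consecutive integers with probability at most $G(1)$. Hence $G(1)\ge2^{-m}\Sigma(m,k)$.

Let $D$ be the largest absolute value of a second difference of $G$. Since $G$ is maximal at $1$, we have
\[
G(1\pm r)\ge G(1)-D\,\frac{r(r+1)}2\ge G(1)-Dr^2
\]
for all integers $r\ge0$. As $\E(2Z-k-1)^2=k+1$, it follows that
\[
2^{-m}|\cT_k|\ge2^{-m}\Sigma(m,k)-(k+1)D.
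\]
A second difference of $G$ is a sum of $k$ consecutive second differences of the distribution of $Y$, and this sum telescopes to two first differences. By \fref{diff} with $N=m-k\ge m/2$,
\[
D=O\big(m^{-1}\min\{k/\sqrt m,\,1\}\big).
\]
By Chebyshev's inequality, the levels within $\sqrt m$ of $m/2$ contain at least $3/4$ of all sets. Thus $\min\{k/\sqrt m,1\}=O(2^{-m}\Sigma(m,k))$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of \tref{union}]
For a partition into Sperner systems $\cP_1,\cP_2,\dots$, numbered in non-increasing order of size, put
\[
\Delta_k=2^{-m}\big(\Sigma(m,k)-|\cP_1|-\dots-|\cP_k|\big)\ge0 .
\]
We find a partition that satisfies the theorem and also
\begin{equation}\label{eq:total}
\sum_{k\ge1}\Delta_k=O(\log(2m)).
\end{equation}
Any subsystem of $2^{[m]}$ can be split into at most $m^2+1$ intersecting Sperner systems, by classifying its members according to their size and their least element. This settles bounded $m$, so let $m$ be large.

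Put $k_0=\lceil4\sqrt{m\log m}\rceil$, so that $k_0\le m/3$. Take the classes $\cS_1,\dots,\cS_{k_0}$, split $2^{[m]}\setminus\cT_{k_0}$ as above, and order all the classes by size. For $k\le k_0$, Lemmas~\ref{lem:fit} and~\ref{lem:size} give
\[
\Delta_k\le O(k/m)\,2^{-m}\Sigma(m,k).
\]
If $A\notin\cT_{k_0}$, then $|A|+|A\cap[k_0]|$ differs from its mean $(m+k_0)/2$ by at least $(k_0-1)/2$. By Hoeffding's inequality \cite{Ho}, the proportion of such sets is at most
\[
2\exp\Big(-\frac{(k_0-1)^2}{2(m+3k_0)}\Big)\le m^{-2}.
\]
So for $k>k_0$ we have $\Delta_k\le m^{-2}$ and $2^{-m}\Sigma(m,k)\ge1-m^{-2}$. Also $\Delta_k=0$ for $k>k_0+m^2$. These estimates give both the theorem and (\ref{eq:total}).
\end{proof}

\begin{proof}[Proof of \tref{2I2S}]
The upper bound is the theorem of Katona and Kleitman. For the lower bound assume $n_1\le n_2$, and apply the product construction to the partitions of $2^{X_1}$ and $2^{X_2}$ found in the previous proof. We obtain a 2I2S-system $\cF$.

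Let $s_1\ge s_2\ge\dots$ be the sizes of the classes in $2^{X_1}$ and $b_1\ge b_2\ge\dots$ the sizes of the levels, all divided by $2^{n_1}$, and continue both sequences by zeros. Define $s'_i$ and $b'_i$ in the same way for $X_2$. By partial summation and \tref{union} for $X_2$,
\[
\frac{|\cF|}{2^n}=\sum_k(s_k-s_{k+1})\sum_{i\le k}s'_i\ge\Big(1-O\Big(\sqrt{\frac{\log n}n}\Big)\Big)\sum_is_ib'_i .
\]
By \fref{diff} we have $b'_k-b'_{k+1}=O(1/n)$. Hence (\ref{eq:total}) for $X_1$ gives
\[
\sum_ib_ib'_i-\sum_is_ib'_i=\sum_k\Delta_k(b'_k-b'_{k+1})=O\Big(\frac{\log n}n\Big).
\]
Finally, by the rearrangement inequality,
\[
2^n\sum_ib_ib'_i\ge\sum_j\binom{n_1}j\binom{n_2}{\lfloor n/2\rfloor-j}=\binom n{\lfloor n/2\rfloor}.
\]
The right side has order $2^n/\sqrt n$, so the theorem follows.
\end{proof}

The same partitions work for any number of parts. A system on $X_1\cup\dots\cup X_M$ is \textit{$M$-part Sperner} if fixing the traces on all parts but one always leaves a Sperner system. \textit{$M$-part intersecting} systems are defined analogously.

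\begin{corollary}
Let $M$ be fixed and let the sizes of all $M$ parts tend to infinity. Then the largest system that is both $M$-part intersecting and $M$-part Sperner is asymptotically as large as the largest $M$-part Sperner system.
\end{corollary}

\begin{proof}
By \cite{EK,GOS}, some largest $M$-part Sperner system has the form
\[
\{F:(|F\cap X_1|,\dots,|F\cap X_M|)\in I\},
\]
where no two vectors of $I$ differ in exactly one coordinate. \tref{union} says that in each part the vector of class sizes weakly majorizes $1-o(1)$ times the vector of level sizes. So the latter is bounded coordinatewise by a convex combination of permutations of the former. In other words, we can assign distinct classes to the levels at random, so that every level gets a class whose expected size is at least $1-o(1)$ times its own.

Do this independently in the $M$ parts, and replace every level by its class. Each non-empty trace system of the new system is a single class, so it is intersecting and Sperner. By independence, the expected size of the new system is at least $1-o(1)$ times the size of the old one.
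\end{proof}

\end{document}
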